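# Randomization beats 2 for online TSP in every metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the closed online traveling salesperson problem, requests appear over time in a metric space. A unit-speed server must visit them all and return to its origin as early as possible. The optimal deterministic competitive ratio on general metrics is 2, and no better randomized ratio was known. We give a randomized $(2-\varepsilon)$-competitive algorithm for every metric space, where $\varepsilon>0$ is an absolute constant. It uses no advance information about the requests. For the variant with known locations, we give a deterministic polynomial-time $2.43$-competitive algorithm. This answers a question of Bampis, Escoffier, Hahn and Xefteris.

## 1. Introduction

A server starts at the origin $o$ of a metric space at time $0$ and moves with speed at most $1$. As usual, any two points are joined by a shortest path, on which the server may stop or turn around. An instance $Q$ is a finite set of requests. Each request $x$ is a point with a release time $r(x)\ge0$, and it is served by a visit at or after that time. The cost is the first time at which all requests have been served and the server is at $o$.

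An online algorithm learns of a request only at its release time. A randomized algorithm is $c$-competitive if its expected cost is at most $c\cdot\mathrm{OPT}$ on every fixed instance, where $\mathrm{OPT}$ is the offline optimum. This is the standard oblivious-adversary model.

### Previous results

Ausiello, Feuerstein, Leonardi, Stougie and Talamo [1] introduced the problem. They gave a 2-competitive algorithm for general metrics and proved that no deterministic algorithm does better. Ratio 2 is also achievable for the more general dial-a-ride problem [2]. See [3] for a recent account of the deterministic bounds.

On the line, the optimal deterministic ratio is about $1.64$ [1, 4]. Chen, Demaine, Liao and Wei [5] showed that randomization helps there, and proposed extending this to general metrics. For general metrics the best randomized upper bound has, to my knowledge, remained 2. The known randomized lower bound is $3/2$: release one request at time $1$ at a random one of the points $\pm1$ of the line.

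Ratios below 2 on general metrics have required advance information, such as early disclosure of requests [6]. Bampis, Escoffier, Hahn and Xefteris [7] showed that if all locations are known at time $0$, the optimal deterministic ratio is $3/2$. Their algorithm takes exponential time. In polynomial time they obtained $5/2$ and asked whether known locations allow a better ratio. They also raised the question of randomization. Later work [8] gave faster algorithms for special metrics. Replacing Christofides' algorithm [9] by that of [10] lowers $5/2$ only by a minute amount.

### New results

**Theorem 1.** There is a randomized algorithm for closed online TSP that is $(2-\varepsilon)$-competitive on every metric space, for an absolute constant $\varepsilon>0$. One may take $\varepsilon=2^{-365}$.

The algorithm knows neither the locations nor the number of requests. Like the 2-competitive algorithm of [1], it solves offline problems exactly. The constant is tiny and has not been optimized. The point of the theorem is that the randomized ratio is strictly below the deterministic one, with a gap independent of the space and of the number of requests.

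**Theorem 2.** If the locations are known in advance, there is a deterministic polynomial-time $2.43$-competitive algorithm for closed online TSP on every metric space.

Sections 3–5 prove Theorem 1. Section 6 proves Theorem 2.

### Idea of the proof of Theorem 1

Ratio 2 corresponds to standing at the origin at time $\mathrm{OPT}$ with an entire tour still to do. To beat it, some earlier work must count. There are two obstacles. First, serving requests need not shorten the remaining tour, because new requests may appear among them. Second, being away from the origin at time $\mathrm{OPT}$ can make the ratio worse than 2.

Let $\Delta$ be the largest distance of a request from $o$. We mix two algorithms.

* **Sweep** gains when $\Delta\ll\mathrm{OPT}$. It tours an early batch of requests but skips a random part. A minimax argument chooses this part so that it is cheap to attach to the later portion of any offline schedule.
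* **Probe** gains when $\Delta=\Omega(\mathrm{OPT})$. It first serves all early requests near the origin, which shortens the remaining work by the beginning of the optimal schedule. Later it walks toward a guess of where that schedule continues. At the last moment when turning back is harmless, it selects a target independently of its guess. It goes on only if the two agree. In effect, with constant probability, it chooses its direction with hindsight.

The expected loss of Probe relative to ratio 2 is far smaller than its gain. This allows the mixture to gain on every instance.

We use two familiar devices: ignoring new requests during a tour [2], and aborting a tour when returning home is harmless [1, 11].

## 2. Preliminaries

Write $|x|=d(o,x)$ and $a^+=\max\{a,0\}$. Let $Q_t$ be the set of requests released by time $t$, and let $Q_{>t}=Q\setminus Q_t$. Distinct requests may be at distance zero. All ties are broken by fixed rules. We assume $\mathrm{OPT}>0$.

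Let $T(z;S)$ be the length of a shortest walk from $z$ through $S$ to $o$, and put $T(S)=T(o;S)$. This quantity is monotone in $S$ and 1-Lipschitz in $z$, and it satisfies $T(z;S\cup S')\le T(z;S)+T(S')$. If a forest of length $f$ connects each point of $S'$ to $S\cup\{o\}$, then doubling the forest gives
$$T(S\cup S')\le T(S)+2f. \tag{1}$$

Let $W(t)$ be the offline optimum of $Q_t$, with release times respected. It is known at time $t$. It is a nondecreasing, right-continuous step function, and
$$T(Q_t)\le W(t)\le \mathrm{OPT},\qquad r(x)+|x|\le W(r(x)).$$

**Lemma 3.** Let $t\le\mathrm{OPT}$, and let $D$ be the set of requests that a fixed optimal schedule serves by time $t$.

(a) The set $D$ is contained in $Q_t$ and lies on a walk from $o$ of length at most $t$. The set $Q\setminus D$ lies on a walk to $o$ of length at most $\mathrm{OPT}-t$. Moreover,
$$T(Q_{>t})\le T(Q\setminus D)\le\min\{2(\mathrm{OPT}-t),\ \mathrm{OPT}-t+\Delta\}.$$

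(b) If $Q_{>t}\ne\emptyset$, then some release time $r>t$ satisfies $T(Q_{>t})\le \mathrm{OPT}+W(r)-2r$.

*Proof.* For (a), split the schedule at time $t$. To obtain a tour of $Q\setminus D$, go directly to its first request $x$ and then follow the schedule. Here $|x|\le\min\{\Delta,\mathrm{OPT}-t\}$.

For (b), let $x$ be the first request of $Q_{>t}$ in the schedule, and let $r=r(x)$. Going to $x$ costs at most $W(r)-r$. Following the schedule from there costs at most $\mathrm{OPT}-r$. ∎

We also need standard consequences of Kruskal's algorithm. For a finite set $V\ni o$, join two points if their distance is at most $\xi$. Let $\mathcal K_V(\xi)$ be the set of connected components that do not contain $o$. Write $\operatorname{mst}$ for the length of a minimum spanning tree.

**Lemma 4.** Let $o\in X\subseteq V$.

(a) $\operatorname{mst}(V)=\int_0^\infty|\mathcal K_V(\xi)|\,d\xi$.

(b) $\operatorname{mst}(X)\ge\int_0^\infty|\{K\in\mathcal K_V(\xi):K\cap X\neq\emptyset\}|\,d\xi$.

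(c) A cheapest forest on $V$ connecting every point to $X$ has length $\int_0^\infty|\{K\in\mathcal K_V(\xi):K\cap X=\emptyset\}|\,d\xi$.

*Proof.* Kruskal's tree has exactly $|\mathcal K_V(\xi)|$ edges longer than $\xi$, which gives (a). For (b), apply (a) to $X$: points in different components for $V$ are also in different components for $X$. For (c), run Kruskal's algorithm with $X$ contracted to one vertex. ∎

## 3. Instances of small radius

For sets $Y$ and $D$, let $f(Y,D)$ be the length of a cheapest forest on $Y\cup\{o\}$ that connects every point of $Y\cap D$ to $(Y\setminus D)\cup\{o\}$.

**Lemma 5 (skipping lemma).** Let $t>0$. Let $S$ be a finite set of points within distance $\Delta$ of $o$, with $T(S)\ge64t$. There is a distribution over sets $Y\subseteq S$ such that, for every $D\subseteq S$ lying on a walk from $o$ of length at most $t$,
$$\mathbb E_Y\Big[\big(T(S\setminus Y)-T(S)+t\big)^+ +2f(Y,D)\Big]\le \frac t2+3\Delta .$$

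*Proof.* The expression in brackets defines a finite zero-sum game between $Y$ and $D$. By the minimax theorem, it suffices to fix a distribution of $D$ and find one set $Y$ that satisfies the bound in expectation over $D$.

Let $H=\{x\in S:\Pr[x\in D]\ge1/8\}$. Each component in $\mathcal K_{H\cup\{o\}}(\xi)$ meets $D$ with probability at least $1/8$. Lemma 4(a,b) therefore gives
$$\tfrac18\operatorname{mst}(H\cup\{o\})\le\mathbb E\,\operatorname{mst}\big((H\cap D)\cup\{o\}\big)\le t.$$
Root a minimum spanning tree of $H\cup\{o\}$ at $o$.

Parametrize a shortest tour of $S$ by length. For $j=1,\dots,64$, let $B_j$ consist of the points of $S$ whose position on the tour is in $[(j-1)t,jt)$. The sets $B_j$ are disjoint. So for some $j$, the parent edges of the points in $H\cap B_j$ have total length at most $8t/64=t/8$. Put $Y=B_j\setminus H$.

Skipping $B_j$ replaces a part of the tour of length at least $t$ by one edge of length at most $2\Delta$. The parent edges connect $H\cap B_j$ to $(S\setminus B_j)\cup\{o\}$. By (1),
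$$T(S\setminus Y)\le T(S)-t+2\Delta+t/4.$$

List $Y$ in tour order as $y_1,y_2,\dots$, and put $y_0=o$. The path $y_0,y_1,\dots$ has length at most $t+\Delta$. Select the edge $y_{i-1}y_i$ whenever $y_i\in D$. The selected edges connect $Y\cap D$ to $(Y\setminus D)\cup\{o\}$. Each edge is selected with probability less than $1/8$, because $Y\cap H=\emptyset$. Hence $2\,\mathbb E f(Y,D)\le(t+\Delta)/4$. Adding the two estimates proves the lemma. ∎

An optimal distribution for this game depends only on $S$ and $t$, and can be found by linear programming.

**Algorithm Sweep.** Whenever the server is at $o$ between tours and has unserved released requests, it starts a shortest tour through them. It ignores new requests during that tour.

The times $2^i$, $i\in\mathbb Z$, are *checkpoints*. At a checkpoint $t$ with $64t\le T(Q_t)<128t$, the server *restarts*:

1. It abandons its tour and goes straight to $o$.
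2. It samples $Y$ from the optimal distribution for $S=Q_t$ and $t$.
3. It performs a shortest tour of $Q_t\setminus Y$.

There are only finitely many restarts, because $T(Q_t)$ takes finitely many positive values.

**Proposition 6.** On every instance, $\mathbb E[\mathrm{Sweep}]\le(2-2^{-16})\,\mathrm{OPT}+7\Delta$.

*Proof.* Suppose that at time $a$ the server is at $o$ between tours and that all restarts are finished. Suppose also that the unserved requests, including future ones, have a tour of length at most $\lambda$. Then
$$\mathrm{Sweep}\le\max\{a,\mathrm{OPT}\}+\lambda+\Delta. \tag{2}$$
This is immediate if the server is between tours at time $\max\{a,\mathrm{OPT}\}$. Otherwise, at time $\mathrm{OPT}$ it is on a tour that began at some time $s\ge a$. That tour ends by $s+\lambda$. By Lemma 3(a), the final tour has length at most $\mathrm{OPT}-s+\Delta$. This proves (2).

Let $t_0$ be the checkpoint in $(2^{-15}\mathrm{OPT},\,2^{-14}\mathrm{OPT}]$. Call a checkpoint $t$ *heavy* if $T(Q_t)\ge64t$.

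*Case 1: some checkpoint at or after $t_0$ is heavy.* Let $t$ be the last heavy checkpoint. Then $t\le\mathrm{OPT}/64$ and $T(Q_t)\le T(Q_{2t})<128t$. So the last restart occurs at $t$.

Take $D$ from Lemma 3. It does not depend on the sample $Y$. Put $X=(T(Q_t\setminus Y)-T(Q_t)+t)^+$. The server is always within distance $2\Delta$ of $o$, so the restart finishes at a time
$$a\le t+2\Delta+T(Q_t\setminus Y)\le\mathrm{OPT}+2\Delta+X.$$
All requests unserved at that time lie in $(Q\setminus D)\cup(Y\cap D)$. By Lemma 3(a) and (1), we may take
$$\lambda=\mathrm{OPT}-t+\Delta+2f(Y,D).$$
Now (2) and Lemma 5 give $\mathbb E[\mathrm{Sweep}]\le2\,\mathrm{OPT}-t/2+7\Delta$, which suffices.

*Case 2: no checkpoint at or after $t_0$ is heavy.* Then $T(Q_s)<128s$ for all $s\ge t_0$. A return to $o$ caused by an earlier checkpoint $t\le t_0/2$ ends by $2t\le t_0$. Any tour in progress at $t_0$ has length less than $64t_0$.

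So at some time $s\in[t_0,65t_0]$ the server is at $o$ between tours. Its next tour, possibly empty, finishes serving $Q_s$ at a time $a\le129s<\mathrm{OPT}$. Applying (2) with $\lambda=\mathrm{OPT}-t_0+\Delta$ gives $\mathrm{Sweep}\le2\,\mathrm{OPT}-t_0+2\Delta$. ∎

## 4. Instances of large radius

Fix the constants
$$\tau=2^{-26},\quad \rho=\frac{\tau}{64},\quad p=2^{-36}\tau,\quad \omega=\frac{p\tau^2}{256},\quad \eta=p\omega,\quad M=\frac4\eta,\quad G=\frac{\tau\omega}{2^{10}M}.$$
Thus $\eta=2^{-184}$, $M=2^{186}$ and $G=2^{-344}$.

**Proposition 7.** There is a randomized online algorithm Probe with the following properties.

(i) On every instance, $\mathbb E[(\mathrm{Probe}-2\,\mathrm{OPT})^+]\le2^{-21}G\cdot\mathrm{OPT}$.

(ii) If $\Delta>2^{-20}\mathrm{OPT}$, then $\mathbb E[(2\,\mathrm{OPT}-\mathrm{Probe})^+]\ge G\cdot\mathrm{OPT}$.

### 4.1 The algorithm

The server makes a sequence of *trips*, each starting and ending at $o$. Between trips it is *free*, possibly for only an instant. There are three kinds of trips: ordinary tours, cleaning trips and probes.

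**Ordinary tours.** Suppose the server is free at a time $s$ with $W(s)\le s$ and has unserved released requests. It then starts a shortest tour through them. It *aborts* the tour and goes straight home if, at a release time $r>s$ during the tour,
$$W(r)\ge s+4(r-s).$$
A tour that is not aborted is *completed*.

An ordinary tour started at $s$ has length at most $W(s)\le s$, so it ends by $2s$. If it is aborted at $r$, it ends at a time $b\le s+2(r-s)$. Therefore
$$W(b)\ge b+(b-s)\qquad\text{for every aborted tour }[s,b]. \tag{3}$$

**Stages.** Draw $J$ uniformly from $\{0,\dots,31\}$. There is one *stage* for each scale $\sigma=2^{J+32i}$, $i\in\mathbb Z$. Each stage uses fresh randomness.

*When describing or analyzing one stage, we measure time and distance in units of its scale $\sigma$.*

A stage begins at time $\tau$, and it is skipped if $W(\tau)>1$. Its trips will end by time $4$, whereas the next stage begins at time $2^{32}\tau=64$. All sufficiently small stages are either skipped or see $W=0$ throughout and do nothing. So the process is well defined.

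**Cleaning trips.** Let
$$C=\{x\in Q_\tau:|x|\le\tau\},\qquad m=T(C)\le1.$$
A shortest tour of $C$ stays within distance $2\tau$ of $o$. The stage has up to two cleaning trips.

1. If $m>4\tau$, then at time $2\tau$ the server follows this tour for length $m-4\tau$ and returns home. It is back by time $m\le W(\tau)$.

   The server is indeed free at time $2\tau$. Ordinary tours started before $\tau$ have ended, and none starts in $[\tau,2\tau]$ because $W(\tau)>4\tau$.

2. Consider the first time $s\in[2\tau,1]$, if any, at which the server is free, the first trip (if any) is over, and $W(s)\ge s+7\tau$. At this time the server starts a shortest tour of the unserved part of $C$. This tour has length at most $2\tau+4\tau$, so it ends by $W(s)-\tau$.

**The probe.** For a time $v$ and a point $z$, define
$$\ell_v(z)=\max\{|z|,\tau\}+T(z;Q_v\setminus C).$$
This function is 2-Lipschitz in $z$ and nondecreasing in $v$. The stage makes at most one probe, as follows.

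1. *Start.* Draw $t$ uniformly from $[1/4,1]$. Continue only if, at time $t$, the server is free, all of $C$ has been served, and $t<W(t)\le t+\tau$.

2. *Guess.* Let $N$ and $N'$ be maximal subsets of $Q_t\cup\{o\}$ with pairwise distances at least $\eta$ and $\rho$, respectively. Since $T(Q_t)\le2$, we have $|N|\le2/\eta=M/2$ and $|N'|\le2/\rho$.

   Draw $k$ uniformly from $\{1,\dots,M\}$. If $k>|N|$, make no probe. Otherwise the *guess* is the $k$-th point of $N$. Move toward it at full speed, and wait there on arrival.

3. *Decision time.* Let $u$ be the first time at or after $t$ with $2u-t\ge W(u)$. If this time has not come by $t+\tau/2$, go home.

4. *Target.* At time $u$, choose a target $z\in N$ without looking at $k$.
   * With probability $1-p$, use *strict mode*: let $z$ minimize $\ell_u$ over $N$.
   * With probability $p$, use *loose mode*: draw $c$ uniformly from $N'$, and let $z$ minimize $\ell_u$ among the points of $N$ within distance $2\rho$ of $c$. If $\ell_u(z)>W(u)+2\omega$, discard $z$, so that there is no target.

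5. *Commit or return.* If there is no target, or the target differs from the guess, go home. Otherwise *commit*: continue to $z$, and stay there until time
   $$a=t+\max\{|z|,\tau\}.$$
   If $T(z;Q_a\setminus C)\le a$, follow a shortest walk from $z$ through $Q_a\setminus C$ to $o$ (the *new route*). Otherwise follow a shortest walk from $z$ through $Q_u\setminus C$ to $o$ (the *old route*).

The starting conditions of an ordinary tour, the second cleaning trip and the probe are mutually exclusive.

The function $s\mapsto2s-t-W(s)$ is negative at $t$ and has only downward jumps. Hence
$$2u=t+W(u),\qquad t<u<\mathrm{OPT}. \tag{4}$$
A probe that turns back at a time $s\le u$ is home by $2s-t\le W(s)$.

The target depends only on the input, on $t$, and on the coins of step 4. Therefore, given that a target is produced, **the server commits with probability exactly $1/M$**, whichever point the target is. For this statement we regard steps 3 and 4 as computed even when $k>|N|$.

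The next lemma is the purpose of cleaning.

**Lemma 8.** Suppose $t$ passes step 1, $v\ge t$, and $W(v)\le t+\tau$. Then some $y\in Q_t\cup\{o\}$ satisfies $\ell_v(y)\le W(v)$.

*Proof.* Take an optimal schedule for $Q_v$. Every request that it serves by time $\tau$ belongs to $C$.

Suppose it serves a request during $(\tau,t]$. Let $y$ be the first such request, served at time $s$. Then $y\in Q_t$ and $\max\{|y|,\tau\}\le s$. Also $T(y;Q_v\setminus C)\le W(v)-s$. So $\ell_v(y)\le W(v)$.

Otherwise it serves all of $Q_v\setminus C$ after time $t$. Lemma 3(a), applied to the instance $Q_v$, gives $\ell_v(o)\le\tau+2(W(v)-t)\le3\tau<W(v)$. ∎

Step 4 is reached only if $u\le t+\tau/2$, and then $W(u)\le t+\tau$ by (4). Apply Lemma 8 with $v=u$ and round $y$ to a point of $N$ within distance $\eta$. This shows that the *excess* $e=\ell_u(z)-W(u)$ of the target satisfies
$$e\le2\eta\ \text{ in strict mode},\qquad e\le2\omega\ \text{ in loose mode}, \tag{5}$$
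where the second bound holds by definition.

The old route ends at time $t+\ell_u(z)=2u+e$. The new route ends by $2a$. Both times are below $4$, as promised.

### 4.2 The loss: proof of Proposition 7(i)

From time $\mathrm{OPT}$ onward we have $W(s)\le s$, and no requests are released later. So the server starts its final tour as soon as it is free.

**Lemma 9.** Suppose a committed probe ends at or after time $\mathrm{OPT}$. Then $\mathrm{Probe}\le2\,\mathrm{OPT}+e^+$. If also $a\ge\mathrm{OPT}$, then
$$\mathrm{Probe}\le2u+e+T(Q_{>u}). \tag{6}$$

*Proof.* If the server takes the old route, only requests in $Q_{>u}$ remain afterwards. So (6) holds.

If it takes the new route and $a\ge\mathrm{OPT}$, it serves everything by time
$$a+T(z;Q\setminus C)\le a+T(z;Q_u\setminus C)+T(Q_{>u}).$$
So (6) holds again. In both cases, Lemma 3(a) bounds the right side of (6) by $2\,\mathrm{OPT}+e$.

If it takes the new route and $a<\mathrm{OPT}$, the cost is at most $2a+T(Q_{>a})\le2\,\mathrm{OPT}$. ∎

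Cleaning trips, aborted tours and uncommitted probes all end by time $\mathrm{OPT}$. At time $\mathrm{OPT}$ there are therefore three possibilities.

* The server is free. The cost is at most $\mathrm{OPT}+T(Q)\le2\,\mathrm{OPT}$.
* It is on an ordinary tour that began at $s$ and will be completed. The cost is at most $2s+T(Q_{>s})\le2\,\mathrm{OPT}$.
* It is on a committed probe. Lemma 9 applies.

Condition on $J$. A given stage commits in strict mode with probability at most $1/M$, and in loose mode with probability at most $p/M$. By (5), its contribution to $\mathbb E[(\mathrm{Probe}-2\,\mathrm{OPT})^+]$, in the original units, is at most
$$\frac{2\eta+2p\omega}{M}\,\sigma=\frac{4\eta}{M}\,\sigma.$$
A stage can probe only if $\sigma/4<\mathrm{OPT}$. These scales sum to less than $8\,\mathrm{OPT}$. The total is thus at most $(32\eta/M)\,\mathrm{OPT}=2^{-21}G\cdot\mathrm{OPT}$. ∎

### 4.3 The gain: proof of Proposition 7(ii)

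With probability $1/32$ there is a stage whose scale satisfies $\sigma/2<\mathrm{OPT}\le\sigma$. Condition on this event and on all random choices of earlier stages. In the units of this stage,
$$\tfrac12<\mathrm{OPT}\le1,\qquad\Delta>32\tau.$$
The stage is not skipped. Later stages begin after the algorithm has finished.

The *reference run* is the execution in which this stage makes its cleaning trips but no probe. Under our conditioning it is deterministic. The actual run agrees with it up to time $t$, and agrees with it entirely if no probe is made.

Put
$$I=[\mathrm{OPT}-\tau,\ \mathrm{OPT}-\tau/4]\subseteq[1/4,1].$$
Call a time in $I$ *idle* if, in the reference run, the server is free and starts no trip at that time.

**Lemma 10.** In the reference run, the cleaning trips end by $\mathrm{OPT}-\tau$. At every idle time, all of $C$ has been served.

*Proof.* Let $x$ be a request with $|x|=\Delta$, and put $s_0=\max\{r(x),m,2\tau\}$. In a tour of $C\cup\{x\}$, both neighbors of $x$ lie within distance $\tau$ of $o$. Deleting $x$ from the tour therefore saves at least $2\Delta-4\tau$. It follows that
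$$W(s_0)\ge\max\{r(x)+\Delta,\ m+2\Delta-4\tau,\ 2\Delta\}\ge s_0+\Delta. \tag{7}$$
In particular $s_0\le\mathrm{OPT}-\Delta$. The first cleaning trip ends by $m\le s_0$. The second ends by $\mathrm{OPT}-\tau$ by construction.

Let $b$ be the first time at or after $s_0$ at which the server is free. Every idle time is at least $b$. It suffices to show that either $C$ is served by time $b$, or $W(b)\ge b+7\tau$. In the latter case the second cleaning trip starts no later than $b$.

If $b=s_0$, this follows from (7). If the trip ending at $b$ is the second cleaning trip, then $C$ is served.

Otherwise that trip is an ordinary tour $[s,b]$ with $s<s_0<b$. Since $2s\ge b>2\tau$, it started after all of $C$ was released. If it is completed, then $C$ is served. If it is aborted, then (3) and (7) give
$$W(b)-b\ge\max\{b-s_0,\ \Delta-(b-s_0)\}\ge\Delta/2\ge7\tau.\qquad∎$$

Call an idle time $t$ *available* if $W(t)>t$. Since $W(t)\le\mathrm{OPT}\le t+\tau$, Lemma 10 shows that every available time passes step 1.

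**Lemma 11.** Either the reference run costs at most $2\,\mathrm{OPT}-\tau/8$, or the available times have measure at least $\tau/4$.

*Proof.* All statements in this proof concern the reference run.

Suppose the server is free at some time in $[\mathrm{OPT}-\tau,\mathrm{OPT}]$. Suppose the requests then unserved, including future ones, have a tour of length at most $\lambda$. Then
$$\text{cost}\le\mathrm{OPT}+\lambda+\tau. \tag{8}$$
This is clear if the server is free at time $\mathrm{OPT}$. Otherwise it is then on an ordinary tour that began at some $s\ge\mathrm{OPT}-\tau$ and will be completed. In that case the cost is at most $s+\lambda+2(\mathrm{OPT}-s)$, which proves (8).

*Case 1: some idle time $t$ has $W(t)\le t$.* No released request is unserved at $t$, since otherwise a tour would start. By Lemma 3(a), we can apply (8) with $\lambda=2\tau$. The first alternative follows.

*Case 2: a completed ordinary tour $[s,F]$ meets $I$.* Only requests in $Q_{>s}$ remain after this tour. We claim that
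$$T(Q_{>s})\le\max\{\tfrac32(\mathrm{OPT}-s),\ 2(\mathrm{OPT}-F)\}. \tag{9}$$
Assume $Q_{>s}\ne\emptyset$, and take $r$ from Lemma 3(b). If $r\ge F$, that lemma gives the second bound. If $r<F$, the tour was not aborted at $r$, so $W(r)<s+4(r-s)$. Averaging this with $W(r)\le\mathrm{OPT}$ gives
$$W(r)\le\tfrac12(\mathrm{OPT}+s)+2(r-s).$$
Lemma 3(b) then gives the first bound. This proves (9).

If $F\ge\mathrm{OPT}$, we use $F\le2s$ and $s\le\mathrm{OPT}-\tau/4$. The cost is at most
$$2s+\tfrac32(\mathrm{OPT}-s)\le2\,\mathrm{OPT}-\tau/8.$$
If $F<\mathrm{OPT}$, we use $2s\ge F\ge\mathrm{OPT}-\tau$. By (9), we may apply (8) with $\lambda=\frac34(\mathrm{OPT}+\tau)$. The cost is at most $\frac74(\mathrm{OPT}+\tau)\le2\,\mathrm{OPT}-\tau/8$.

*Case 3: neither of the above holds.* Apart from finitely many points, each time in $I$ is then available or lies in an aborted tour.

By (3), an aborted tour $[s,b]$ is followed by the equally long interval $[b,2b-s)$. This interval ends by $\mathrm{OPT}$, and no ordinary tour starts in it. Hence aborted tours occupy at most half of $[\mathrm{OPT}-\tau,\mathrm{OPT}]$. The available times have measure at least $3\tau/4-\tau/2=\tau/4$. ∎

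With probability at least $1/2$ no probe is made, because $|N|\le M/2$. So under the first alternative of Lemma 11, the conditional expectation of the gain $(2\,\mathrm{OPT}-\mathrm{Probe})^+$ is at least $\tau/16\ge32G$.

Now assume the second alternative, and fix an available $t$. By (4), $2u-t\le\mathrm{OPT}\le t+\tau$, so step 4 is reached. Also $a\ge t+\tau\ge\mathrm{OPT}$ for every possible target. Let $r^*$ be the first time with $W(r^*)\ge\mathrm{OPT}-\omega$. We distinguish three ranges of $u$.

**Range A: $u<r^*-\omega$.** Here strict mode gains. The set $Q_{>u}$ is nonempty. Take $r>u$ from Lemma 3(b). Either $r<r^*$, in which case $W(r)<\mathrm{OPT}-\omega$, or $r\ge r^*>u+\omega$. In both cases,
$$T(Q_{>u})\le2(\mathrm{OPT}-u)-\omega.$$
With probability $(1-p)/M$ the server commits in strict mode. By (5) and (6), its cost is then at most $2\,\mathrm{OPT}+2\eta-\omega$. The expected gain, given $t$, is at least $\omega/(4M)$.

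**Range B: $u\ge r^*$.** Here loose mode gains. Lemma 8 with $v=\mathrm{OPT}$ gives $y\in Q_t\cup\{o\}$ with $\ell_{\mathrm{OPT}}(y)\le\mathrm{OPT}$. With probability at least $p\rho/2$, loose mode is used and $c$ is within distance $\rho$ of $y$. Suppose this happens.

Some $z_0\in N$ is within distance $\eta$ of $y$, and hence within distance $2\rho$ of $c$. It satisfies
$$\ell_u(z_0)\le\mathrm{OPT}+2\eta\le W(u)+\omega+2\eta\le W(u)+2\omega.$$
So the target $z$ is not discarded, and $d(z,y)\le3\rho$. It follows that
$$a+T(z;Q\setminus C)=t+\ell_{\mathrm{OPT}}(z)\le(\mathrm{OPT}-\tau/4)+\mathrm{OPT}+6\rho\le2\,\mathrm{OPT}-\tau/8.$$
Since $a\ge\mathrm{OPT}$, this also shows $T(z;Q_a\setminus C)\le a$. Thus a server that commits takes the new route and finishes by $2\,\mathrm{OPT}-\tau/8$. The expected gain, given $t$, is at least
$$\frac{p\rho}{2}\cdot\frac1M\cdot\frac\tau8=\frac{\omega}{4M}.$$

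**Range C: $r^*-\omega\le u<r^*$.** Few start times fall in this range. Let $t<t'$ be two of them, with decision times $u$ and $u'$. Since $2u'-W(u')=t'>t$, the definition of $u$ gives $u\le u'$. By (4),
$$t'-t=2(u'-u)-\big(W(u')-W(u)\big)\le2\omega.$$
So these start times have measure at most $2\omega$.

The available times in ranges A and B therefore have measure at least $\tau/4-2\omega\ge\tau/8$. The density of $t$ on $I$ exceeds $1$. The conditional expected gain is thus at least
$$\frac\tau8\cdot\frac{\omega}{4M}=32G.$$

Under both alternatives the conditional expected gain is at least $32G$. Multiplying by the probability $1/32$ of the right scale and returning to the original units gives an expected gain of at least $G\sigma\ge G\cdot\mathrm{OPT}$. ∎

## 5. Proof of Theorem 1

Run Sweep with probability $G/8$, and run Probe otherwise.

Suppose $\Delta\le2^{-20}\mathrm{OPT}$. By Proposition 6, Sweep has expected ratio at most $2-2^{-17}$. By Proposition 7(i), the mixture has expected ratio at most
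$$2-\frac G8\,2^{-17}+2^{-21}G=2-2^{-21}G.$$

Suppose $\Delta>2^{-20}\mathrm{OPT}$. Since $\Delta\le\mathrm{OPT}/2$, Sweep has expected ratio at most $6$. By both parts of Proposition 7, the mixture has expected ratio at most
$$2+4\cdot\frac G8-\Big(1-\frac G8\Big)(1-2^{-21})\,G\le2-\frac G4.$$

In both cases the ratio is at most $2-2^{-21}G=2-2^{-365}$. ∎

## 6. Known locations in polynomial time

We now prove Theorem 2. The algorithm traverses one tree while it waits for the last release, and then applies Christofides' construction to a second tree. Sampling trees and connecting the points they miss is an idea used for ordered TSP in [12].

We use the following result of Chaudhuri, Godfrey, Rao and Talwar [13], in the form used in [14].

> For fixed $\delta>0$, there is a polynomial-time algorithm with the following guarantee. Given a finite metric, two vertices $v,v'$ and an integer $k$, it finds a tree that contains $v$, $v'$ and at least $k$ vertices. The length of the tree is at most $1+\delta$ times that of a shortest $v$–$v'$ path through $k$ vertices.

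Let $n=|Q|$. Suppose we are given a probability vector $w$ on $Q$, an allowed set $X\subseteq Q$ and a budget $b$. Replace each $x\in X$ by $\lfloor nw(x)/\delta\rfloor$ coincident copies. Run the algorithm with $v=o$ and all choices of $v'$ and $k$, and keep the heaviest tree of length at most $(1+\delta)b$, allowing the trivial tree $\{o\}$. This tree lies in $X\cup\{o\}$. Its weight is at least $w(P)-\delta$ for every $P\subseteq X$ that lies on a walk from $o$ of length at most $b$. Call this procedure the *oracle*.

Let $\theta=4/15$, and let $\delta$ be a sufficiently small absolute constant. Assume $\operatorname{mst}(Q\cup\{o\})>0$, since otherwise waiting at $o$ is optimal.

**The test at time $t$.** Run the multiplicative weights method [15] with one expert for each request. In round $i$, with current probability vector $w$, call the oracle twice:

* with allowed set $Q_t$ and budget $t$, obtaining a tree $A_i$;
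* with allowed set $Q$ and budget $(1/\theta-1)t$, obtaining a tree $B_i$.

The test fails if $w(A_i)+w(B_i)<1-2\delta$. Otherwise, expert $x$ receives loss $\mathbf 1[x\in A_i]+\mathbf 1[x\in B_i]$.

After $O(\delta^{-2}\log(n+1))$ rounds, the method guarantees that its average loss exceeds that of each expert by at most $\delta$. So if the test does not fail, independent uniform round indices $i,j$ satisfy
$$\Pr[x\in A_i]+\Pr[x\in B_j]\ge1-3\delta\qquad\text{for all }x\in Q. \tag{10}$$
The test cannot fail if $t\ge\theta\,\mathrm{OPT}$. Indeed, splitting an optimal schedule at time $t$ gives two walks that meet the two budgets and together cover $Q$.

**The algorithm.** Wait at $o$ and run the test at the times $\theta(1+\delta)^k\operatorname{mst}(Q\cup\{o\})$, $k=0,1,\dots$, until it succeeds. The time of success satisfies $t\le(1+\delta)\theta\,\mathrm{OPT}$. The number of tests is polynomial in the input size.

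For every pair $(i,j)$, do the following.

1. Extend $B_j$ to a tree $B'_j$ containing $Q_{>t}$. Use a cheapest forest on $Q_{>t}\cup\{o\}$ that connects every point to $B_j$. Let $g_j$ be its length.
2. Connect all remaining requests to $A_i\cup B'_j$ by a cheapest forest, of length $f_{ij}$. Each nontrivial component has one vertex in $A_i\cup B'_j$. Add the component to $B'_j$ if that vertex lies in $B'_j$, and to $A_i$ otherwise.

Choose the pair minimizing $h=f_{ij}+g_j$, and call the resulting trees $A$ and $B$. Both contain $o$, and together they cover $Q$. The tree $A$ contains only requests released by time $t$.

Starting at time $t$, traverse the doubled tree $A$. Then wait at $o$ until all requests are released. Finally, traverse an Euler tour of $B$ together with a minimum perfect matching on the odd-degree vertices of $B$.

**Analysis.** Scale so that $\mathrm{OPT}=1$. By (10), each request in $Q_{>t}$ is missing from $B_j$ with probability at most $3\delta$. Lemma 4(a,c) gives $\mathbb E g_j\le3\delta$.

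Fix a component $K\in\mathcal K_{Q\cup\{o\}}(\xi)$, and let $\alpha$ be the probability that $A_i$ meets it. By (10) and independence, both $A_i$ and $B_j$ miss $K$ with probability at most
$$(1-\alpha)(\alpha+3\delta)\le\theta^2+(1-2\theta)\alpha+3\delta.$$
The inequality follows from $(\alpha-\theta)^2\ge0$. Sum over $K$ and integrate over $\xi$. By Lemma 4,
$$\mathbb E f_{ij}\le\theta^2+3\delta+(1-2\theta)\,\mathbb E[\text{length of }A_i]\le\theta(1-\theta)+O(\delta).$$
Hence the chosen pair has $h\le\theta(1-\theta)+O(\delta)$.

Write $h=h_A+h_B$, where $h_A$ and $h_B$ are the lengths added to $A_i$ and $B_j$. The first tour ends by time $3\theta+2h_A+O(\delta)$. All requests are released by time $1$. As in Christofides' analysis [9], the matching has length at most $T(Q)/2\le1/2$. The total cost is therefore at most
$$\max\{1,\ 3\theta+2h_A\}+(1-\theta)+h_B+\tfrac12+O(\delta)\le\max\Big\{\tfrac52-\theta^2,\ \tfrac32+4\theta-2\theta^2\Big\}+O(\delta).$$
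For $\theta=4/15$, both terms in the last maximum are below $2.429$. Taking $\delta$ small enough proves Theorem 2. ∎

## 7. Open questions

The randomized competitive ratio of closed online TSP on general metrics now lies in $[3/2,\,2-\varepsilon]$. Its exact value remains open. It also remains open whether randomization beats $3/2$ on general metrics when the locations are known.

## References

1. G. Ausiello, E. Feuerstein, S. Leonardi, L. Stougie, M. Talamo. Algorithms for the on-line travelling salesman. *Algorithmica* 29, 2001.
2. N. Ascheuer, S. O. Krumke, J. Rambau. Online dial-a-ride problems: minimizing the completion time. STACS 2000.
3. J. Baligács, Y. Disser, L. Thelen. Improved bounds for online TSP on the half-line. SWAT 2026; arXiv:2611.24385.
4. A. Bjelde et al. Tight bounds for online TSP on the line. SODA 2017.
5. P.-C. Chen, E. D. Demaine, C.-S. Liao, H.-T. Wei. Waiting is not easy but worth it: the online TSP on the line revisited. arXiv:1907.00317.
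6. P. Jaillet, M. R. Wagner. Online routing problems: value of advanced information as improved competitive ratios. *Transportation Science* 40, 2006.
7. E. Bampis, B. Escoffier, N. Hahn, M. Xefteris. Online TSP with known locations. arXiv:2210.14722.
8. E. Bampis, B. Escoffier, T. Gouleakis, N. Hahn, K. Lakis, G. Shahkarami, M. Xefteris. Learning-augmented online TSP on rings, trees, flowers and (almost) everywhere else. arXiv:2305.02169.
9. N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.
10. A. R. Karlin, N. Klein, S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. STOC 2021.
11. J. Baligács, Y. Disser, F. Soheil, D. Weckbecker. Tight analysis of the lazy algorithm for open online dial-a-ride. arXiv:2210.13850.
12. S. Armbruster, M. Mnich, M. Nägele. A $(3/2+1/e)$-approximation algorithm for ordered TSP. APPROX 2024.
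13. K. Chaudhuri, B. Godfrey, S. Rao, K. Talwar. Paths, trees, and minimum latency tours. FOCS 2003.
14. C. Chekuri, N. Korula, M. Pál. Improved algorithms for orienteering and related problems. *ACM Transactions on Algorithms* 8, 2012.
15. S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.
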